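\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ee}{\epsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cZ}{{\cal Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\large\bf CRITICAL RANDOM WALK IN A GAUSSIAN POTENTIAL\\ ON THE LATTICE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\noindent We consider random walk on $\Z^d$ with conductances $e^V$, where
$V$ is a centered isotropic Gaussian field with stationary increments, built
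from independent contributions at all scales. Such a walk was known to be
recurrent in every dimension when $V$ is self-similar. We locate the point at
which P\'olya's dichotomy gives way to this behavior. For $d\ge3$ and
$\Var V(x)$ of order $|x|^{\theta/\log\log|x|}$, the walk is transient when
$\theta$ is small and recurrent when $\theta$ is large. Below this threshold
it is transient, in particular for log-correlated potentials of any strength,
and it stays transient against a push toward the origin. For $d=2$ it is
always recurrent. The proof of transience rests on a comparison inequality: a
plane in $\R^3$ can be bent conformally so that the field on the bent surface
dominates the field on a flat plane plus a large constant.

\medskip
\noindent Keywords: random walk, random environment, random electrical network,
Gaussian field, extremal length, conformal map, percolation.

\noindent Subject classification: Primary: 60K37. Secondary: 60G15, 60G60, 60K35.

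\section{Introduction}

Simple random walk on $\Z^d$ is recurrent for $d\le2$ and transient for
$d\ge3$. How much fair randomness can be added to the transition probabilities
before this dichotomy is lost? We answer this question for a family of
reversible environments with a Gaussian potential. In three or more dimensions
the variance of the potential may grow almost like a power of the distance,
and up to that point the randomness helps the walk to escape.

Given a function $V$ on $\Z^d$, called the {\em potential}, assign to the edge
between neighbors $x$ and $y$ the conductance
\begin{equation}\label{cond}
\exp\{(V(x)+V(y))/2\}.
\end{equation}
The walk leaves each vertex along an edge chosen with probability proportional
to its conductance. When $V$ is random with stationary increments, this is a
random walk in a stationary random environment (RWRE). We study the critical,
or {\em fair}, case, in which $V$ and $-V$ have the same law. Earlier work on
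fair potentials points in different directions.

\begin{itemize}
\item On $\Z$, a potential with i.i.d.\ increments gives the recurrent walk of
Solomon (1975) and Sinai (1982). Durrett (1986) showed that potentials with a
self-similar scaling limit can produce recurrence and logarithmically slow
motion in every dimension. Recurrence of the corresponding diffusions was
proved by Tanaka (1993) for L\'evy's Brownian motion, and by Kusuoka, Takahashi
and Tamura (2015) for other self-similar Gaussian fields.

\item On trees the effect is the opposite. Continuing the work of Lyons and
Pemantle (1992), Pemantle and Peres (1995) showed that a fair potential with
i.i.d.\ increments of finite variance preserves transience and can create it.
The reason is that the potential tends to infinity along some exceptional ray.

\item Log-correlated potentials have variance of order $\log|x|$. Biskup, Ding
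and Goswami (2020) proved recurrence for every multiple of the Gaussian free
field on $\Z^2$. Armstrong, Bou-Rabee and Kuusi (2026) constructed a scaling
limit of the diffusion in all dimensions $d\ge2$ when the disorder is weak.
\end{itemize}

For $d\ge3$, a small multiple of a log-correlated field changes the
conductances by at most a small power of $|x|$, so transience is immediate. We
know of no earlier result deciding the type between this case and the
self-similar one. Once $\Var V(x)$ is much larger than $(\log|x|)^2$, the
fluctuations of the conductances exceed every power of $|x|$. The polynomially
many routes to infinity, which explain P\'olya's theorem, are then of no
direct use.

For the potentials defined in Section~2, our main theorem has the following
consequences.
\begin{center}
\begin{tabular}{l|l|l}
growth of $\Var V(x)$, with $r=|x|$ & $d=2$ & $d\ge3$\\ \hline
$\gamma^2\log r$, any $\gamma>0$ & recurrent & transient\\
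$(\log r)^a$, $a>1$ & recurrent & transient\\
$\exp\{(\log r)^a\}$, $0<a<1$ & recurrent & transient\\
$r^{\theta/\log\log r}$, $\theta$ small & recurrent & transient\\
$r^{\theta/\log\log r}$, $\theta$ large & recurrent & recurrent\\
$r^{a}$, $0<a<2$ & recurrent & recurrent
\end{tabular}
\end{center}
The threshold comes from a competition between two sums. Suppose that the
scale $e^k$ contributes to $V$ a term of size $s_k$. In three dimensions a
path can collect a fixed fraction of $s_k$ at every scale, for a gain of order
$\sum_{k\le n}s_k$ at distance $e^n$. Against this, the origin is occasionally
higher than its surroundings by $(\sum_{k\le n}s_k^2)^{1/2}(\log n)^{1/2}$.
The larger of the two quantities decides the type.

The main task is to establish the gain. In a plane, duality shows that a fair
potential gives essentially neither gain nor loss. We therefore bend a plane,
at many scales, toward the side on which the field is larger. A bump of slope
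$\ee$ raises the field by order $\ee$. If the bump is conformal, it disturbs
the law of the planar field only at order $\ee^2$, so planar duality can still
be used on the bent surface.

Some related ideas occur in percolation. Ding, Gwynne and Zhuang (2024) found
paths of thick points of the log-correlated field in sufficiently high
dimension. Duminil-Copin, Rivera, Rodriguez and Vanneuville (2023) proved that
the third dimension strictly improves on the planar critical level for rapidly
decorrelating Gaussian fields. Hil\'ario, Sidoravicius and Teixeira (2015)
used a fixed non-flat surface in place of a plane. Our planar estimate combines
duality with Gaussian concentration, as in Biskup, Ding and Goswami (2020), and
passes from squares to rectangles by a conformal map, as in Dub\'edat and
Falconet (2020). The induction on scales follows the pattern of Chayes, Chayes
and Durrett (1988).

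Section~2 defines the model and states the theorems. Section~3 contains
preliminary estimates, ending with the resistance of a planar rectangle. The
bent surface and the comparison inequality are in Section~4. In Section~5 we
assemble such surfaces into networks of small resistance. The theorems are
proved in Section~6.

\section{Statements of results}

Throughout, $d\ge2$. We need the following definitions.
\begin{quote}
1. Let $\Omega=\R^d\times(0,\infty)$, with the measure
$\nu=t^{-d-1}\,dy\,dt$. The coordinate $t$ is the {\em scale}. Let $W$ be
white noise on $(\Omega,\nu)$. Thus the variables $W(f)$, $f\in L^2(\nu)$, are
centered Gaussian with covariances $\langle f,g\rangle$.

2. Fix a smooth function $\phi\ge0$ on $[0,\infty)$ that vanishes on
$[1,\infty)$ and satisfies $\int_{\R^d}\phi(|y|^2)^2\,dy=1$. Put
$\phi_x(y,t)=\phi(|x-y|^2/t^2)$.

3. An {\em amplitude} is a function $s(t)$ that vanishes for $t<1$, is positive
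and nondecreasing for $t\ge1$, and for some $H<1$ has $t^{-H}s(t)$
nonincreasing on $[1,\infty)$. The potential with amplitude $s$ is
\[ V(x)=W\big(s\,(\phi_x-\phi_0)\big). \]

4. Set
\[ S(r)=\int_0^r s(t)\frac{dt}{t},\qquad
\sigma(r)^2=\int_0^r s(t)^2\frac{dt}{t},\qquad
Q(r)=\frac{S(r)}{\sigma(r)\sqrt{\log\log r}} . \]
\end{quote}
The field $V$ is smooth, isotropic and fair, and has stationary increments.
For $|x|\ge2$ its variance is comparable to $\sigma(|x|)^2$. A constant
amplitude gives a log-correlated field. The amplitude $t^H$ gives fractional
Brownian motion with the scales below $1$ removed.

\begin{thm}[proved in Section 6]\label{main}
There are constants $0<c_*\le C_*<\infty$, depending only on $d$, $\phi$ and
$H$, such that the walk with conductances~(\ref{cond}) almost surely behaves
as follows.
\begin{quote}
$(i)$ If $d=2$, it is recurrent.

$(ii)$ If $d\ge3$ and $\liminf_{r\to\infty}Q(r)>C_*$, it is transient.

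$(iii)$ If $\limsup_{r\to\infty}Q(r)<c_*$, it is recurrent.
\end{quote}
\end{thm}

\noindent{\bf Remarks:}

\noindent 1. If $s(t)$ is eventually equal to a constant, to a power of
$\log t$, or to $\exp\{(\log t)^a\}$ with $a<1$, then $Q(r)\to\infty$. If
$s(t)=t^H$ with $H>0$, then $Q(r)\to0$. If $s(t)^2=t^{\theta/\log\log t}$ for
large $t$, then $\sigma(r)^2=r^{(\theta+o(1))/\log\log r}$ and
$Q(r)\to2/\sqrt\theta$. This gives the table in the introduction.

\noindent 2. The theorem determines the threshold up to a constant factor in
$Q$. We do not know whether $c_*$ and $C_*$ can be taken equal. The method uses
both reversibility and the Gaussian law; it says nothing about i.i.d.\
nonreversible environments.

\medskip
Part $(ii)$ is deduced from a stronger statement, which allows a push toward
the origin.

\begin{thm}[proved in Section 6]\label{paths}
Assume the hypotheses of Theorem~\ref{main}$(ii)$. There is $\kappa>0$,
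depending only on $d$, $\phi$, $H$ and $\min\{1,\sup s\}$, such that the
following hold almost surely.
\begin{quote}
$(i)$ For every $\rho:\Z^d\to[0,\infty)$ with
$\sum_x\rho(x)^2e^{V(x)-2\kappa S(|x|)}<\infty$, there is an infinite
self-avoiding path along which $\rho$ is summable.

$(ii)$ The walk in the potential $V(x)-\kappa S(|x|)$ is transient.

$(iii)$ Along some infinite self-avoiding path, $\liminf V(x)/S(|x|)>0$.
\end{quote}
\end{thm}

\noindent{\bf Remark:} When $s$ is unbounded, the walk in the deterministic
potential $-\kappa S(|x|)$ is positive recurrent. Adding the fair potential $V$
makes it transient. This is the lattice counterpart of the effect found on
trees by Pemantle and Peres (1995), and part $(iii)$ is the counterpart of
their exceptional ray.

\section{Estimates for Gaussian fields and planar networks}

Until Section~6, the constants $c$, $C$ and those in $O(\cdot)$ depend only on
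$d$, $\phi$ and $H$. We identify $\R^2$ and $\R^3$ with coordinate subspaces of
$\R^d$, call $\R^2$ {\em the plane}, and write $y=(y_\parallel,y_\perp)$ with
$y_\parallel\in\R^2$. For $r\ge2$, the definition of an amplitude gives
\begin{equation}\label{basic}
s(r)\le C\sigma(r),\qquad
s(1)^2\log r\le\sigma(r)^2\le s(r)S(r)\le CS(r)^2 .
\end{equation}

We use Gaussian concentration in the following form. Let $Z$ be a function of
a centered Gaussian family with variances at most $v$, and suppose $Z$ is
1-Lipschitz for the supremum norm. Then
\begin{equation}\label{conc}
\P(|Z-\E Z|>\tau\sqrt v)\le2e^{-\tau^2/2}.
\end{equation}
Say that a family $(f_x)$ of functions on $\Omega$ is {\em controlled by}
$\beta(t)$ if $f_x$ vanishes for $|y-x|>Ct$ and
$|f_x|+t|\nabla_xf_x|\le C\beta(t)$.

\begin{lem}\label{gauss}
Let $2a\le a'\le R$, and let $x$ range over a convex set of diameter at most
$CR$. Suppose $(f_x)$ is controlled by $\one_{[a,a']}$, and put $F(x)=W(f_x)$.
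\begin{quote}
$(i)$ $\Var F(x)\le C\log(a'/a)$ and $\E\sup|F|\le C\sqrt{\log(a'/a)\log(R/a)}$.

$(ii)$ For $k\ge2$, the increments $F(x)-F(x')$ with $|x-x'|\le ka$ have
variance at most $C\log k$, and their supremum has mean at most
$C\sqrt{\log k\,\log(R/a)}$.
\end{quote}
\end{lem}

\noindent{\sc Proof:} The scale $t$ contributes at most $C\,dt/t$ to the
variance of $F(x)$, and at most $C\min\{1,|x-x'|^2/t^2\}\,dt/t$ to that of an
increment. This gives the variance bounds. It also shows that either index set
is covered by $(CR/a\eta)^{2d}$ balls of radius $\eta\le1$ in the $L^2$ metric.
Apply Dudley's entropy bound (Adler and Taylor 2007). \hfill$\Box$

\medskip
Split the potential at scale $r$ by writing
\[ V(x)=V_r(x)-V_r(0)+V^r(x),\qquad V_r(x)=W(s\one_{t\le r}\,\phi_x). \]
The field $V_r$ is stationary, and $V_r(x)$ depends only on the noise with
$|y-x|\le r$ and $t\le r$.

\begin{lem}\label{split}
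Let $2\le r\le r'$, and take suprema over $|x|\le10r$.
\begin{quote}
$(i)$ $\E\sup|V_r|\le CS(r)$.

$(ii)$ $\E\sup|V^{r'}|\le Cs(r')\,r/r'$.

$(iii)$ $\E\sup(|\nabla V|+|\nabla V_r|)\le Cs(1)\sqrt{\log r}$. Almost surely,
$|\nabla V(x)|/\sqrt{\log|x|}$ is bounded as $x\to\infty$.
\end{quote}
\end{lem}

\noindent{\sc Proof:} By Lemma~\ref{gauss}, the scales with
$2^p\le\log(r/t)\le2^{p+1}$ contribute at most $C2^ps(re^{-2^p})$ to $(i)$, and
those with $\log(r/t)\le1$ contribute at most $Cs(r)$. Since $s$ is
nondecreasing, the sum is at most $CS(r)$. Derivatives of $V^{r'}$ of order
$k\ge1$ have standard deviation at most $C_ks(r')/(r')^{k}$, so $(ii)$ follows
from the Sobolev inequality. In the same way, the supremum of either gradient
over a unit ball has mean at most $Cs(1)$. A union bound and~(\ref{conc}) give
$(iii)$. \hfill$\Box$

\medskip
We measure resistance by a version of the extremal length of Duffin (1962). A
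point of the grid $\delta\Z^D$ is {\em near} a set $A\subset\R^D$ if its
$\ell^\infty$ distance from $A$ is at most $\delta$. For a function $\rho\ge0$
on the grid, let $\rho(A)$ be the sum of $\rho$ over the points near $A$. Let
$\cA$ be a family of compact subsets of a bounded region, and let $U$ be a
potential. Define $R_\delta(\cA,U)$ to be the least $R$ such that
\[ \min_{A\in\cA}\rho(A)^2\le R\sum_{q\in\delta\Z^D}\rho(q)^2e^{U(q)}
\qquad\mbox{for every }\rho\ge0 . \]
Only grid points near members of $\cA$ matter, and $\log R_\delta(\cA,U)$ is
1-Lipschitz in $U$ for the supremum norm.

\begin{lem}\label{rules}
~
\begin{quote}
$(i)$ If every union $A_1\cup\dots\cup A_k$ with $A_i\in\cA_i$ contains a
member of $\cA$, then $R_\delta(\cA,U)\le k^2\max_iR_\delta(\cA_i,U)$.

$(ii)$ If $\cA=\cA_1\cup\dots\cup\cA_k$, then
$\min_iR_\delta(\cA_i,U)\le kR_\delta(\cA,U)$.

$(iii)$ Consider a relation between $\delta\Z^D$ and $\delta'\Z^{D'}$ in which
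every point has at most $k$ partners, and $U'(q')\ge U(q)+g$ for related $q$
and $q'$. Suppose that for each $A\in\cA$ there is $A'\in\cA'$ such that every
point near $A'$ is related to a point near $A$. Then
$R_{\delta'}(\cA',U')\le k^2e^{-g}R_\delta(\cA,U)$.
\end{quote}
\end{lem}

\noindent{\sc Proof:} Part $(i)$ holds because $\rho(\cdot)$ is subadditive.
For $(ii)$, choose an extremal $\rho_i$ for each $\cA_i$, normalized so that
$\min_{A\in\cA_i}\rho_i(A)=1$, and test $\cA$ with $\max_i\rho_i$. For $(iii)$,
given $\rho'$, let $\rho(q)$ be the sum of $\rho'$ over the partners of $q$.
Then $\rho'(A')\le\rho(A)$, and by Cauchy--Schwarz
$\sum\rho^2e^U\le k^2e^{-g}\sum(\rho')^2e^{U'}$. \hfill$\Box$

\medskip
Twice we shall move a path around rare obstacles. Let the sites of $\Z^D$,
$D\in\{2,3\}$, be labeled good or bad, and use the $\ell^\infty$ distance.
Sites at distance one are {\em $*$-adjacent}; the word {\em connected} alone
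refers to nearest neighbors. A {\em defect} is a $*$-connected component of bad
sites. A good site is {\em $b$-free} if its connected component of good sites
has diameter greater than $b$.

\begin{lem}\label{perc}
Let $b$ and $k$ be positive integers.
\begin{quote}
$(i)$ Suppose the labels on sets at distance greater than $k$ are independent,
and each site is bad with probability at most $ck^{-D}$. Then a given site lies
in a defect of diameter at least $b$ with probability at most $Ce^{-b/k}$.

$(ii)$ Let $\Gamma$ be a $*$-connected set of sites, and suppose that all
defects within distance $20b$ of $\Gamma$ have diameter at most $b$. Then every
site of $\Gamma$ is within $2b$ of a $b$-free site. Moreover, there is a
connected set $\widehat\Gamma$ of good sites, lying within $5b$ of $\Gamma$,
that contains all the $b$-free sites within $2b$ of $\Gamma$.
\end{quote}
\end{lem}

\noindent{\sc Proof:} $(i)$ Group the sites into cubes of side $k$. The defect
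yields a $*$-path of at least $b/k-1$ cubes, each containing a bad site. A
fraction $3^{-D}$ of these cubes are mutually independent. Counting paths gives
the bound when $c$ is small.

$(ii)$ The {\em hull} of a finite defect is its union with the finite
components of its complement. The sites outside the hull that are $*$-adjacent
to the defect are good, and they form a connected set (Tim\'ar 2013). Hence a
path whose endpoints lie outside the nearby hulls can be led around each hull
it meets. The result is a good path within $b+1$ of the original. Hulls are
nested or disjoint, so passing to the boundary of a maximal hull shows that
every site is within $b+1$ of one outside all of them. It follows that the
sites near $\Gamma$ outside the hulls are exactly the $b$-free ones. Any two of
them within $2b$ of $\Gamma$ are joined by a path within $2b$ of $\Gamma$,
which we modify as above. \hfill$\Box$

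\medskip
The last result of this section says that a fair potential costs little in a
plane.

\begin{pr}\label{planar}
Let $r\ge2$ be an integer, and let $\cA$ be the family of paths in the planar
rectangle $[0,2r]\times[0,r]$ that join its two short sides. For all
$\tau\ge0$,
\[ \P\Big(\log R_1(\cA,V_r)>C+C\sqrt{s(r)S(r)}+\tau\sigma(r)\Big)
\le Ce^{-\tau^2/4}. \]
\end{pr}

\noindent{\sc Proof:} Put $\Sigma=1+\sqrt{s(r)S(r)}$. By~(\ref{conc})
and~(\ref{basic}), it is enough to show that $\log R_1(\cA,V_r)\le C\Sigma$
with probability at least $c$.

\underline{Step 1: Crossing a square}. Give each edge of
$\{0,\dots,r\}\times\{0,\dots,r-1\}$ the conductance $e^{V_r}$, evaluated at
its midpoint. The dual of the network between the left and right sides is a
rotated copy with potential $-V_r$. The two effective resistances are
reciprocal and have the same law, so each is at most $1$ with probability at
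least $1/2$. On that event, for any assignment of lengths to the edges, some
crossing has squared length at most
$\sum(\mbox{conductance})(\mbox{length})^2$. This is the Dirichlet principle
applied to the distance from the left side.

Given $\rho$, assign to an edge $e$ the length $\rho(e)$. By
Lemma~\ref{split}$(iii)$, with probability at least $1/3$ the left-right
crossings of $[0,r]^2$ have $\log R_1\le C\Sigma$. Cut each vertical side into
$k=10^4$ equal intervals. By Lemma~\ref{rules}$(ii)$, there are deterministic
intervals $I$ on the left and $I'$ on the right such that the crossings from
$I$ to $I'$ have $\log R_1\le C\Sigma$ with probability at least $1/(3k^2)$.

\underline{Step 2: A conformal map}. Let $z$ and $z'$ be the complex numbers
obtained by moving the midpoints of $I$ and $I'$ horizontally a distance $r/k$
out of the square. The map
\[ g(x)=\frac r{2\pi}\log\frac{x-z}{z'-x}+r+\frac{ir}2 \]
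is conformal and $C$-bi-Lipschitz on the $cr$-neighborhood of the square. On
the square its imaginary part lies in $(0,r)$. Its real part is negative on $I$
and exceeds $2r$ on $I'$. So the image of a crossing from $I$ to $I'$ contains
a member of $\cA$.

\underline{Step 3: Transporting the noise}. For $y_\parallel$ in this
neighborhood, the map
\[ \hat g(y,t)=\big(g(y_\parallel),\ |g'(y_\parallel)|\,y_\perp,\
|g'(y_\parallel)|\,t\big) \]
is injective and preserves $\nu$. Hence there is a white noise $\widetilde W$
with $\widetilde W(f)=W(f\circ\hat g)$ for every $f$ supported in its image.
Let $\widetilde V_r$ be the corresponding field. For $x$ in the square and
$t\le cr$,
\[ \phi_{g(x)}\circ\hat g=\phi\big((|x-y|^2+D)/t^2\big),\qquad
D=O(|x-y|^3/r),\quad\nabla_xD=O(|x-y|^2/r). \]
Therefore $\widetilde V_r(g(x))-V_r(x)$ is a sum of integrals of families
controlled by
\[ \big(s(Ct)-s(t/C)+s(Ct)\,t/r\big)\one_{t\le r}. \]
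Put $s_j=s(re^{-j})$ and apply Lemma~\ref{gauss} on each range
$re^{-j-1}\le t\le re^{-j}$. The supremum of the difference over the square has
mean at most
\[ Cs_0+C\sum_{j\ge0}\sqrt{j+1}\,(s_j-s_{j+1})
\le Cs_0+C\Big(s_0\sum_{j\ge0}s_j\Big)^{1/2}\le C\Sigma , \]
by Cauchy--Schwarz and summation by parts. By Markov's inequality, this
supremum and the gradients of both fields are at most $C\Sigma$, except with
probability $1/(6k^2)$. Now apply Lemma~\ref{rules}$(iii)$, relating $q$ to
$q'$ when they are near $x$ and $g(x)$ for some $x$ in the square.
\hfill$\Box$

\section{Bending a plane toward the field}

In this section and the next, $d\ge3$ and $K$ is a large integer. Put
\[ \lambda=K^{-10},\quad m=\Big\lfloor\frac K{10\log K}\Big\rfloor,\quad
\delta=\lambda^m,\quad \ee=K^{-1/10},\quad \Delta=K^{4/5},\quad
L=e^\Delta/\delta . \]
Then $\delta\ge e^{-K}$ and $L\le e^{2K}$. {\em With high probability} means
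with probability at least $1-Ce^{-K}$. We work with one block of scales at
constant amplitude:
\[ X(p)=W(\phi_p\one_{1/L\le t\le1}),\qquad p\in\R^d . \]
A {\em flat field} is a field on the plane, or on a disc in it, with the law of
$x\mapsto W(\phi_x\one_{\delta\le t\le1})$. By Lemma~\ref{gauss}$(ii)$
and~(\ref{conc}), the following holds with high probability in any given ball
of radius $K^2$:
\begin{equation}\label{osc}
\begin{array}{l}
X\mbox{ varies by at most }K^{3/5}\mbox{ over distances up to }K^{10}/L;\\
\mbox{a flat field varies by at most }K^{3/5}\mbox{ over distances up to }
K^{10}\delta .
\end{array}
\end{equation}

\begin{pr}[comparison inequality]\label{bend}
There is a random map $\Theta:\R^2\to\R^3$, built from $W$ and from independent
planar Poisson processes, with the following properties.
\begin{quote}
$(i)$ $\Theta$ is $e^\Delta$-bi-Lipschitz and $|\Theta(x)-x|\le1$. The
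construction commutes with translations of the plane. The point $\Theta(x)$
depends only on the Poisson points, and the noise at scales at most $1$, within
distance $1$ of $x$.

$(ii)$ One can define a flat field $X'$ on the disc $|x|\le3K$, and label the
squares of the grid $\delta\Z^2$ good or bad, so that the following holds with
high probability. Every defect meeting the disc has diameter at most $K^2$
squares, and
\[ X(\Theta(x))\ge X'(x)+K^{7/8} \]
for every $x$ in the disc that lies in a good square.
\end{quote}
\end{pr}

We first describe one bump and then superpose bumps at $m$ scales. A domination
lemma comes next, and then the proof.

\medskip
\noindent{\bf One bump.} Fix a smooth radial function $w\ge0$ on $\R^2$, equal
to $1$ near the origin and supported in the open unit disc. For small real
$\eta$, let $a(r)$ solve
\[ r\,a'=\sqrt{a^2-\eta^2(w')^2}-a,\qquad a(1)=1 . \]
Then $a$ is constant near $0$, equals $1$ for $r\ge1$, and is a smooth even
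function of $\eta$. The surface $F(x)=(a(|x|)\,x,\ \eta\,w(x))$ is conformal,
because both radial and angular lengths are multiplied by $a$. Let $n(x)$ be
its upward unit normal in $\R^3$.

Take smooth cutoffs $\chi(y_\perp)$ and $\zeta(t)$, where $\chi$ is radial,
equals $1$ for $|y_\perp|\le1$ and vanishes for $|y_\perp|\ge2$, while $\zeta$
equals $1$ for $t\le1/2$ and vanishes for $t\ge1$. Writing
$y_\perp=(y_3,y'')$, define
\begin{align*}
\Phi^\eta(y)&=y+\chi(y_\perp)\big[F(y_\parallel)
+a(|y_\parallel|)\,(y_3\,n(y_\parallel)+y'')-y\big],\\
\bar a(y)&=1+\chi(y_\perp)\,(a(|y_\parallel|)-1),\\
\Xi^\eta(y,t)&=\big(y+\zeta(t)(\Phi^\eta(y)-y),\
t+\zeta(t)(\bar a(y)-1)\,t\big).
\end{align*}
For small $\eta$, the maps $\Phi^\eta$ and $\Xi^\eta$ are diffeomorphisms of
$\R^d$ and $\Omega$, and $\Phi^\eta$ preserves $\R^3$. Both are the identity
for $|y_\parallel|\ge1$, and $\Xi^\eta$ is the identity for $t\ge1$. Let $J$ be
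the Jacobian of $\Xi^\eta$ with respect to $\nu$. Then
$T^\eta f=(f\circ\Xi^\eta)\sqrt J$ is a unitary operator on $L^2(\nu)$. We
record three properties.
\begin{quote}
(B1) $\bar a=1+O(\eta^2)$ and $D\Phi^\eta=I+O(\eta)$.

(B2) At points of the plane, $D\Phi^\eta$ is $\bar a$ times a rotation.
Consequently $J=1$ there when $t\le1/2$.

(B3) The reflection $y_3\mapsto-y_3$ conjugates $\Phi^\eta$ and $\Xi^\eta$ to
$\Phi^{-\eta}$ and $\Xi^{-\eta}$.
\end{quote}
A function on $\Omega$ will be called {\em even} or {\em odd} according to its
parity in $y_3$. The even and odd parts of a white noise are independent.

For $x$ in the plane we claim that
\begin{equation}\label{taylor}
T^\eta\phi_{\Phi^\eta(x)}=\phi_x+\eta\,e_x+O\big(\eta^2\min\{t,1/t\}\big),
\qquad |e_x|\le C\min\{t,1/t\},
\end{equation}
where all terms vanish for $|y-x|>Ct$. This is Taylor's formula in $\eta$, and
we need only bound the first two $\eta$-derivatives. For $t\ge1$ the left side
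is $\phi_{\Phi^\eta(x)}$, whose $\eta$-derivatives are $O(1/t)$. For $t\le1/2$
it is $\phi((|x-y|^2+D)/t^2)\sqrt J$, where
\[ D=|\Phi^\eta(x)-\Phi^\eta(y)|^2/\bar a(y)^2-|x-y|^2 . \]
By (B2), $D$ and its $\eta$-derivatives are $O(|x-y|^3)$, while $J-1$ and its
$\eta$-derivatives are $O(|y_\perp|)$. This gives $O(t)$. For $1/2\le t\le1$,
smoothness suffices.

The function $e_x$ is smooth in $x$ and vanishes when $|x|>2$. It is odd by
(B3), whereas $\phi_x$ is even. For $t\ge1$ it equals
$w(x)\,\partial\phi_x/\partial x_3$. Let $\psi$ be the function
$\one_{M\le t\le2M}\,\partial\phi_x/\partial x_3|_{x=0}$, normalized in
$L^2(\nu)$. By scaling and continuity we can fix the constant $M\ge1$ so large
that
\begin{equation}\label{positive}
\langle e_x,\psi\rangle\ge c\,w(x)\qquad\mbox{for all }x\in\R^2 .
\end{equation}

\medskip
\noindent{\bf Bumps at many scales.} For $1\le j\le m$ let
\[ r_j=\lambda^{j-1/2},\qquad I_j=[\lambda^j,\lambda^{j-1}) . \]
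Let $\Pi_j$ be independent Poisson processes in the plane with intensities
$r_j^{-2}$. A point of $\Pi_j$ is a {\em center} if no other point of $\Pi_j$
lies within $10Mr_j$ of it. For such a center $z$, write $\psi^z$ and $e^z_x$
for the functions above, transported by the similarity $y\mapsto z+r_jy$,
$t\mapsto r_jt$. The functions $\psi^z$, over all centers at all steps, have
disjoint supports and are therefore orthonormal.

Start from $W_0=W$. Given $W_{j-1}$, put $Z_z=W_{j-1}(\psi^z)$ for each center
$z$ of $\Pi_j$. Place at $z$ a bump of radius $r_j$ with $\eta=\ee\sgn Z_z$.
These disjoint bumps define maps $\Phi_j$, $\Xi_j$ and a unitary operator
$T_j$. Set $W_j(f)=W_{j-1}(T_j^{-1}f)$. Given the Poisson points, only finitely
many signs affect a bounded region, so this definition is unambiguous.

The operator $T_j$ is determined by $\Pi_j$ and the noise at scales at least
$r_j$, and it acts only on the scales below $r_j$. Hence $W_j$ is again a white
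noise independent of the Poisson processes, and it agrees with $W_{j-1}$ at
scales at least $r_j$. Finally put
\[ \Theta=\Phi_1\circ\dots\circ\Phi_m,\qquad \Xi=\Xi_1\circ\dots\circ\Xi_m,
\qquad T=T_m\cdots T_1,\qquad W'=W_m . \]
Then $W(f)=W'(Tf)$ and $Z_z=W'(\psi^z)$. Let $\cZ$ be the $\sigma$-field
generated by the Poisson processes and all the $Z_z$. The maps above are
$\cZ$-measurable. Given $\cZ$, the noise $W'$ is the sum of $\sum_zZ_z\psi^z$
and a white noise on the orthogonal complement of the $\psi^z$.

Let $N=K^{1/100}$, so that $\ee=N^{-10}$. The first-order effect of the bumps
at step $j$ will be $\ee G_j$, where
\[ G_j(x)=\sum_z(\sgn Z_z)\ W'\big(e^z_x\,\one_{r_j/N\le t\le Nr_j}\big). \]
The sum is over the centers of $\Pi_j$ and has at most one nonzero term. The
field $G_j$ is a function of $\Pi_j$ and of the odd part of $W'$ at scales in
$I_j$. Its range of dependence is $CNr_j$, and
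$\P(|G_j(x)|>\tau)\le2e^{-c\tau^2}$. Given $\Pi_j$, the term of $z$ has mean
$\E|Z_z|\,\langle e^z_x,\psi^z\rangle$. By~(\ref{positive}), stationarity and
scaling,
\[ \E G_j(x)=\mu>0, \]
where $\mu$ does not depend on $x$, $j$ or $K$.

There are points $x$ at which every $G_j$ vanishes. The next lemma nevertheless
turns the positive mean into a gain at all points, by absorbing the
fluctuations into the Gaussian field. Its sequential coupling is in the spirit
of Liggett, Schonmann and Stacey (1997).

\begin{lem}\label{hide}
Let $X_0(x)=W'(\phi_x\one_{\delta\le t\le1})$. There is a flat field $X'$ on the
disc $|x|\le3K$ such that, for each $x$ in the disc,
\[ \P\Big(X_0(x)+\ee\sum_{j=1}^mG_j(x)<X'(x)+c\,\ee m\Big)
\le\exp(-K^{1.001}). \]
\end{lem}

\noindent{\sc Proof:} Fix $j$ and put $h=r_j/N^2$. Tile the plane with squares
$\alpha$ of side $h$; only the finitely many that affect the disc are used. Let
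$u_\alpha$ be the indicator of
$\{y_\parallel\in\alpha,\ |y_\perp|\le2h,\ h\le t\le2h\}$, normalized in
$L^2(\nu)$, and put
\[ \xi_\alpha=W'(u_\alpha),\qquad
f_\alpha(x)=\langle\phi_x,u_\alpha\rangle\ge0 . \]
By translation invariance and scaling, $\sum_\alpha f_\alpha(x)$ is a constant
$\beta>0$. The $\xi_\alpha$ are independent standard Gaussian variables. They
are functions of the even noise, so they are independent of $G_j$.

Let $Y_\alpha$ be the minimum of $G_j/\beta$ over the support of $f_\alpha$,
truncated to $[-N,N]$. Derivatives of $G_j$ of order $k$ are, up to sign,
Gaussian given $\Pi_j$, with standard deviation at most $C_k(N/r_j)^k$. So the
expected oscillation of $G_j$ over that support is $O(1/N)$. Hence
$\E Y_\alpha\ge3\mu'$ for large $K$, where $\mu'=\mu/(4\beta)$. Moreover
$Y_\alpha$ is independent of the family of all other $Y_{\alpha'}$, once we omit
at most $CN^6$ squares, which we call the {\em neighbors} of $\alpha$.

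Reveal the variables $O_\alpha=\xi_\alpha+\ee Y_\alpha$ in some fixed order.
Suppose that all previously revealed neighbors of $\alpha$ have
$|O_{\alpha'}|\le N+1$. Conditioning on the other revealed values does not
change the law of $Y_\alpha$. Conditioning further on the neighbors multiplies
the joint law of the $Y$'s by a likelihood proportional to
\[ \prod_{\alpha'}\exp\big(\ee Y_{\alpha'}O_{\alpha'}
-\ee^2Y_{\alpha'}^2/2\big)=\exp\big(O(\ee N^8)\big). \]
The conditional mean of $Y_\alpha$ is therefore at least
$3\mu'-C\ee N^9\ge2\mu'$.

Let $\cN$ be the standard normal distribution function, and let $F_\alpha$ be
the distribution function of $O_\alpha$ given the past. Under the supposition
just made, Taylor's formula gives, for $|o|\le N+1$,
\[ F_\alpha(o)=\E\big[\cN(o-\ee Y_\alpha)\mid\mbox{past}\big]
\le\cN(o)-(2\mu'\ee-C\ee^2N^3)\,\cN'(o)\le\cN(o-\mu'\ee). \]
In all cases $F_\alpha(o)\le\cN(o+\ee N)$. The variables
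$\xi'_\alpha=\cN^{-1}(F_\alpha(O_\alpha))$ are independent standard Gaussians.
Call $\alpha$ {\em exceptional} if $|\xi_{\alpha'}|>N$ for $\alpha'=\alpha$ or
for one of its neighbors. We have shown that
\begin{equation}\label{couple}
\xi_\alpha+\ee Y_\alpha\ \ge\ \xi'_\alpha+\mu'\ee
-2\ee N\,\one\{\alpha\mbox{ is exceptional}\}.
\end{equation}

Carry this out for every $j$. We may write
$X_0=\sum_{j,\alpha}f_\alpha\xi_\alpha+X^\perp$, where $X^\perp$ is a function of
the even noise orthogonal to all the $u_\alpha$. Thus $X^\perp$ is independent
of all the $\xi_\alpha$ and $Y_\alpha$, and
$X'=\sum_{j,\alpha}f_\alpha\xi'_\alpha+X^\perp$ is a flat field. By the
definition of $Y_\alpha$,
\[ \sum_\alpha f_\alpha(x)Y_\alpha\le G_j(x)+(|G_j(x)|-\beta N)^+ . \]
Multiplying~(\ref{couple}) by $f_\alpha(x)$ and summing, we obtain
\[ X_0(x)+\ee\sum_jG_j(x)\ge X'(x)+\beta\mu'\ee m-\ee\sum_jD_j, \]
where
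\[ D_j=(|G_j(x)|-\beta N)^+
+2\beta N\,\one\{f_\alpha(x)>0\mbox{ for an exceptional }\alpha
\mbox{ of step }j\}. \]
The $D_j$ are independent, since they use disjoint ranges of scales. The
indicator has probability at most $CN^6e^{-N^2/2}$, so
$\E\exp(\sqrt N D_j)\le2$ for large $K$. Therefore
\[ \P\Big(\sum_jD_j>\beta\mu'm/2\Big)\le2^m\exp(-c\sqrt N\,m)
\le\exp(-K^{1.001}). \]
\hfill$\Box$

\medskip
\noindent{\sc Proof of Proposition}~\ref{bend}: For $x$ in the plane put
$x^{(i)}=\Phi_{i+1}\circ\dots\circ\Phi_m(x)$. Then $x^{(0)}=\Theta(x)$, and
$|x^{(i)}-x|\le r_{i+1}$ for $i<m$. So $\Phi_i$ is applied only to points within
$\lambda r_i$ of the plane. There, by (B1) and (B2), $D\Phi_i$ differs from the
identity by an antisymmetric matrix of size $O(\ee)$ plus an error $O(\ee^2)$.
Hence $\Phi_i$ changes distances between such points by a factor $1+O(\ee^2)$.
Since $\ee^2m=o(\Delta)$, the map $\Theta$ is $e^\Delta$-bi-Lipschitz.

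The bump of step $j$ near $x$ depends on the Poisson points within $Cr_j$ of
$x$ and on one variable $Z_z$. That variable depends on the noise near $x$ and
on the bumps of steps $i<j$ within $Cr_i$ of $z$. As $C\sum r_i<1$, this proves
$(i)$. We prove $(ii)$ in four steps.

\underline{Step 1: The scales do not interact}. We claim that
\begin{equation}\label{band}
T\phi_{\Theta(x)}=T_j\phi_{\Phi_j(x)}+O(K^{-4})\qquad\mbox{for }t\in I_j,
\end{equation}
and that at every scale $t\le1$ the function $T\phi_{\Theta(x)}$ vanishes for
$|y-x|>Ct$.

Fix $(y,t)$ with $t\in I_j$, and put
\[ (y^{(i)},t^{(i)})=\Xi_{i+1}\circ\dots\circ\Xi_m(y,t),\qquad
\varrho_i=|x^{(i)}-y^{(i)}|/t^{(i)} . \]
The maps $\Xi_i$ with $i>j$ fix $(y,t)$. For $1\le i<j$ we have
$t^{(i)}\le2\lambda^i=2\sqrt\lambda\,r_i$. By (B1), the ratio
$\varrho_{i-1}/\varrho_i$ lies in $[1/2,2]$. If $\varrho_i\le4$, then $x^{(i)}$
and $y^{(i)}$ are within $C\sqrt\lambda\,r_i$ of $x$. In that case (B2) shows
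that both this ratio and the Jacobian of $\Xi_i$ are $1+O(\sqrt\lambda)$.

Now $m\sqrt\lambda\le K^{-4}$. So if $\varrho_{j-1}\ge2$, then $\varrho_0>1$. If
$\varrho_{j-1}\le2$, then $\varrho_0=\varrho_{j-1}+O(K^{-4})$, and the product
of these Jacobians is $1+O(K^{-4})$. Thus
$T\phi_{\Theta(x)}=T_j\phi_{x^{(j-1)}}+O(K^{-4})$ at $(y,t)$, and both functions
vanish unless $\varrho_{j-1}\le2$, which forces $|y-x|\le Ct$. Since
$|x^{(j-1)}-\Phi_j(x)|\le2\sqrt\lambda\,t$, we obtain~(\ref{band}). For
$t<\delta$ the same argument, applied to all $m$ maps, gives the statement
about supports.

Write $X(\Theta(x))=W'(T(\phi_{\Theta(x)}\one_{1/L\le t\le1}))$. By (B1), the
map $\Xi$ changes scales by a factor of at most $e^\Delta$, so it sends
$\{\delta\le t\le1\}$ into $\{1/L\le t\le1\}$. Combining~(\ref{band})
with~(\ref{taylor}), we get
\begin{equation}\label{decomp}
X(\Theta(x))=X_0(x)+\ee\sum_{j=1}^mG_j(x)+W'(k_x)+E(x).
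\end{equation}
Here $E(x)$ is the contribution of $W'$ at scales below $\delta$. The function
$k_x$ is $\cZ$-measurable and vanishes for $|y-x|>Ct$. It consists of the
second-order terms, the parts of the $e^z_x$ omitted from $G_j$, and the error
in~(\ref{band}). The ranges $I_j$ are disjoint, so
\[ \|k_x\|\le C\sqrt m\,(\ee^2+\ee/N)+CK^{-3}\le C\ee\sqrt m/N . \]

\underline{Step 2: The remainder}. Given $\cZ$, the variable $W'(k_x)$ is
Gaussian, with variance at most $\|k_x\|^2$ and mean
$\sum_zZ_z\langle k_x,\psi^z\rangle$. Only the centers of step $j$ within $Cr_j$
of $x$ contribute, and there are at most $Cm$ of these in all. The mean is at
most $\|k_x\|(\sum Z_z^2)^{1/2}$ in absolute value, with the sum over these
centers. The grid $L^{-2}\Z^2$ has at most $e^{CK}$ points in the disc. Gaussian
and chi-square tail bounds show that, with high probability,
\[ |W'(k_x)|\le C\sqrt K\,\|k_x\|\le C\ee K/N=CK^{0.89} \]
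at all of them.

\underline{Step 3: The smallest scales}. We have
$E(x)=W(\phi_{\Theta(x)}\one_{\Omega'})$, where
\[ \Omega'=\Xi(\{t<\delta\})\cap\{t\ge1/L\}
\subset\{e^{-\Delta}\delta\le t\le e^\Delta\delta\}. \]
Given $\cZ$, the restriction of $W$ to $\Omega'$ is white noise. The image under
$\Theta$ of a square of side $\delta$ has diameter at most $2e^\Delta\delta$.
Call the square {\em good} if $|E|\le C\Delta$ on it. By
Lemma~\ref{gauss}$(i)$ and~(\ref{conc}), for a suitable $C$ each square is bad
with conditional probability at most $2e^{-\Delta}$. By the statement about
supports in Step~1, the labels have bounded range of dependence given $\cZ$.
Lemma~\ref{perc}$(i)$ shows that, with high probability, no defect meeting the
disc has diameter greater than $K^2$.

\underline{Step 4: Conclusion}. Apply Lemma~\ref{hide} at all points of
$L^{-2}\Z^2$ in the disc, and pass to other points by~(\ref{osc}).
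By~(\ref{decomp}), with high probability,
\[ X(\Theta(x))\ge X'(x)+c\,\ee m-CK^{0.89}-C\Delta-2K^{3/5} \]
throughout the good squares. Since $\ee m\ge K^{0.9}/(20\log K)$, the gain
exceeds $K^{7/8}$ for large $K$. \hfill$\Box$

\section{Networks of small resistance}

The gain $K^{7/8}$ in Proposition~\ref{bend} is much larger than the loss of
order $\sqrt K$ in Proposition~\ref{planar}. To repeat it in successive blocks
of scales, we need a three-dimensional network, because the surface used in
one block is not flat.

Let $\Lambda=(K\Z)^2\times\Z\subset\R^3$. We identify $\Lambda$ with $\Z^3$ when
speaking of adjacency and defects. Write $B(v,r)$ for a Euclidean ball. Attach
to each site of $\Lambda$ an independent copy of the Poisson processes of
Section~4. The {\em data in a region} are the noise above it, at the scales
under discussion, and the Poisson processes attached to its sites.

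\begin{pr}\label{block}
Let $\gamma_0>0$, and let $K$ be large enough in terms of $\gamma_0$. For each
$v\in\Lambda$ there is a family $\cA_v$ of compact connected subsets of
$\R^3\cap B(v,4K)$, determined by the data in $B(v,5K)$, with these properties.
\begin{quote}
$(i)$ If $v$ and $v'$ are equal or adjacent, then every member of $\cA_v$ meets
every member of $\cA_{v'}$.

$(ii)$ For every $\gamma\ge\gamma_0$,
\[ \P\big(R_{1/L}(\cA_v,\gamma X)>\exp(-\gamma K^{5/6})\big)\le K^{-8}. \]
\end{quote}
\end{pr}

\noindent{\sc Proof:} A {\em ramp} from $v$ leads to one of the twelve sites
$v'=v+(u,k)$, where $u\in\{(\pm K,0),(0,\pm K)\}$ and $k\in\{-1,0,1\}$. For
each ramp choose a smooth function $h:\R^2\to[-1,1]$ with $|\nabla h|\le C/K$,
equal to $0$ within $K/4$ of the origin and to $k$ within $K/4$ of $u$. The
shear
\[ \Psi(y)=v+y+h(y_\parallel)\,{\bf e}_3 \]
preserves volume. Pulling back $W$ by $(y,t)\mapsto(\Psi(y),t)$ therefore gives
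a white noise $\widetilde W$, with a block field $\widetilde X$. The difference
$X(\Psi(p))-\widetilde X(p)$ is the integral of a family controlled by
$K^{-1}\one_{[1/L,1]}$. By Lemma~\ref{gauss} and~(\ref{conc}), with high
probability
\begin{equation}\label{shear}
|X(\Psi(p))-\widetilde X(p)|\le C\qquad\mbox{for }|p|\le4K .
\end{equation}

Construct $\Theta$ from $\widetilde W$. Use the Poisson processes of $v$ on the
half-plane nearer to $0$, and those of $v'$, translated by $u$, on the other
half-plane. By Proposition~\ref{bend}$(i)$, the restriction of
$\Psi\circ\Theta$ to $[-2,2]^2$ depends only on $v$ and not on the ramp. Call
it the {\em patch} of $v$. For the same reason, the restriction to $u+[-2,2]^2$
is the patch of $v'$, up to translation of the parameter.

Say that a planar set has a {\em cross} in a square if it contains a left-right
and a top-bottom crossing of that square. For each of the twelve ramps from $v$,
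take a compact connected subset of the disc $|x|\le2K$ with crosses in both
$[-2,2]^2$ and $u+[-2,2]^2$. Map it by $\Psi\circ\Theta$, and form the union of
the twelve images. Let $\cA_v$ be the family of all such unions.

Two crosses in the same square intersect, and so do their images in a patch.
Hence the members of $\cA_v$ are connected. If $v$ and $v'$ are equal or
horizontally adjacent, members of $\cA_v$ and $\cA_{v'}$ both have a cross in
the patch of $v'$. If they are vertically adjacent, both have a cross in the
patch of $v+(K,0,0)$. This proves $(i)$.

For $(ii)$, fix a ramp, say with $u=(K,0)$, and let $X'$ be the flat field given
by Proposition~\ref{bend}. Let $\cA$ be the family of unions of three lengthwise
crossings, one for each of the rectangles
\[ [-3,K+3]\times[0,1],\qquad [0,1]\times[-3,3],\qquad [K,K+1]\times[-3,3]. \]
Such a union can be found inside the union of lengthwise crossings of $CK$
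overlapping $2\times1$ rectangles. Apply Proposition~\ref{planar} to each of
these after rescaling, with $r=1/\delta$, constant amplitude $\gamma$ and
$\tau=K^{1/10}/2$. By Lemma~\ref{rules}$(i)$,
\[ \log R_\delta(\cA,\gamma X')\le(1+\gamma)K^{3/5} \]
except with probability $CK\exp(-cK^{1/5})$.

Assume also the conclusions of Proposition~\ref{bend}$(ii)$, (\ref{osc})
and~(\ref{shear}). By Lemma~\ref{perc}$(ii)$, each of the three crossings can be
replaced by a path through good squares that stays within $K^3\delta/2$ of it,
and whose endpoints move by at most that amount. The union of the new paths is
connected and has the two required crosses.

Relate $q\in\delta\Z^2$ to $q'\in L^{-1}\Z^d$ if $q'$ is near
$\Psi(\Theta(x))$ for some $x$ in a good square with $|x|\le2K$ and
$|x-q|\le K^3\delta$. The map $\Psi\circ\Theta$ is $2e^\Delta$-bi-Lipschitz and
$\delta L=e^\Delta$, so each point has at most $e^{C\Delta}$ partners. For
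related points,
\[ X(q')\ge X'(q)+K^{7/8}-3K^{3/5}. \]
Apply Lemma~\ref{rules}$(iii)$ to each ramp, and then
Lemma~\ref{rules}$(i)$ to the twelve ramps. We obtain
\[ \log R_{1/L}(\cA_v,\gamma X)\le C\Delta+(1+4\gamma)K^{3/5}-\gamma K^{7/8}. \]
For large $K$ this is at most $-\gamma K^{5/6}$, uniformly in
$\gamma\ge\gamma_0$. \hfill$\Box$

\medskip
We now return to the potential $V$. Put $\gamma_0=\frac12\min\{1,\sup s\}$ and
take $K$ large. Write
\[ \Lambda_n=L^n\Lambda,\qquad s_n=s(L^n),\qquad U_n=V_{L^n}, \]
and choose $n_0$ with $s_{n_0}\ge\gamma_0$. Each lattice $\Lambda_n$ carries its
own Poisson processes.

\begin{pr}\label{links}
For $n\ge n_0$, one can label the sites of $\Lambda_n$ good or bad, and give
each good site $v$ a family $\cL_v$ of compact connected subsets of
$B(v,5KL^n)$, called {\em links}, so that the following hold.
\begin{quote}
$(i)$ Each site is bad with probability at most $K^{-7}$. Its label and its
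links are determined by the data in $B(v,10KL^n)$.

$(ii)$ Any two links of equal or adjacent good sites intersect.

$(iii)$ $R_1(\cL_v,U_n)\le R_n$, where the numbers $R_n$ are deterministic and
\begin{equation}\label{rec}
\log R_{n+1}=\log R_n-K^{4/5}s_n+CK(s_{n+1}-s_n).
\end{equation}
\end{quote}
\end{pr}

\noindent{\sc Proof:} For $n=n_0$, let the only link of $v$ be the closed ball
$B(v,KL^n)$. Call $v$ good if $(iii)$ holds, and choose $R_{n_0}$ so large that
$(i)$ is true.

Suppose level $n$ has been constructed. The field
$X_n(p)=W(\phi_p\one_{L^n<t\le L^{n+1}})$ is a copy of $X$ dilated by
$L^{n+1}$. For $v\in\Lambda_{n+1}$, let $\cA_v$ be the corresponding dilated
family from Proposition~\ref{block}. Call $v$ good if the following four
conditions hold, the last three in $B(v,6KL^{n+1})$.
\begin{quote}
(a) $R_{L^n}(\cA_v,s_nX_n)\le\exp(-s_nK^{5/6})$.

(b) All defects of $\Lambda_n$ have diameter at most $b=K^4$ sites.

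(c) $X_n$ varies by at most $K^{3/5}$ over distances up to $K^7L^n$.

(d) $|U_{n+1}-U_n-s_nX_n|\le CK(s_{n+1}-s_n)$.
\end{quote}
Condition (a) fails with probability at most $K^{-8}$. The labels of $\Lambda_n$
have range of dependence at most $25K$ sites. So by Lemma~\ref{perc}$(i)$,
condition (b) fails with probability at most $\exp(CK-cK^3)$. Condition (c)
holds with high probability by~(\ref{osc}), and (d) does by Lemma~\ref{gauss}
and~(\ref{conc}). This gives the probability bound in $(i)$.

Let $v$ be good and $A\in\cA_v$. The sites of $\Lambda_n$ whose closed Voronoi
cells meet $A$ form a $*$-connected set. Lemma~\ref{perc}$(ii)$ turns it into a
connected set $\widehat A$ of good sites, all within $K^6L^n/2$ of $A$. The links
of $v$ are the sets
\[ \bigcup_{w\in\widehat A}A_w,\qquad A\in\cA_v,\quad A_w\in\cL_w . \]
They are connected, by $(ii)$ at level $n$. They lie in the required ball, and
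the construction uses only the data allowed in $(i)$. If $A$ and $A'$
intersect, then $\widehat A$ and $\widehat{A'}$ share a $b$-free site near the
common point. Together with Proposition~\ref{block}$(i)$, this proves $(ii)$ at
level $n+1$.

It remains to bound the resistance. Let $\rho\ge0$ be given on $\Z^d$. For each
good $w\in\Lambda_n$, choose $A_w\in\cL_w$ with
\[ \rho(A_w)^2\le R_n\sum_{x\in B(w,6KL^n)}\rho(x)^2e^{U_n(x)} . \]
For $q\in L^n\Z^d\cap B(v,5KL^{n+1})$, let $\rho'(q)$ be the sum of $\rho(A_w)$
over the good $w$ within $K^6L^n$ of $q$. Let $A\in\cA_v$ minimize $\rho'(A)$.
The resulting link $A^*$ satisfies $\rho(A^*)\le\rho'(A)$. Each $q$ involves at
most $K^C$ sites $w$, and each $x$ is counted for at most $K^C$ pairs $(q,w)$.
Hence (a), Cauchy--Schwarz and (c) give
\begin{align*}
\rho(A^*)^2&\le e^{-s_nK^{5/6}}\sum_q\rho'(q)^2e^{s_nX_n(q)}\\
&\le K^C\,e^{-s_nK^{5/6}+s_nK^{3/5}}\,R_n
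\sum_{x\in B(v,6KL^{n+1})}\rho(x)^2e^{U_n(x)+s_nX_n(x)} .
\end{align*}
Since $s_n\ge\gamma_0$, the factor in front of $R_n$ is at most
$\exp(-s_nK^{4/5})$ for large $K$. Condition (d) now yields $(iii)$.
\hfill$\Box$

\section{Recurrence and transience: proofs}

From now on $K$ is fixed, and in the first proof constants may depend on it.

\medskip
\noindent{\sc Proof of Theorem}~\ref{paths}: $(i)$ The last term
in~(\ref{rec}) telescopes, and $S(L^n)\le(s_1+\dots+s_n)\log L$. So there is
$\kappa>0$, depending only on $K$, such that
\begin{equation}\label{Rn}
\log R_n\le C_0-4\kappa S(L^n)+Cs_n ,
\end{equation}
where only $C_0$ depends further on $s$.

Put $\ell_n=(\log n)^2$, $b_n=\lceil(\log n)^{3/2}\rceil$ and
$r_n=4\ell_nL^{n+2}$. Let $\Gamma_n$ be the set of $v\in\Lambda_n$ with
$\ell_nL^n\le|v|\le\ell_nL^{n+2}$. By Lemma~\ref{perc}$(i)$ and the
Borel--Cantelli lemma, almost surely for all large $n$ the defects of
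$\Lambda_n$ meeting $B(0,r_n)$ have diameter at most $b_n$.
Lemma~\ref{perc}$(ii)$ then provides a connected set $\widehat\Gamma_n$ of at
most $C\ell_n^3$ good sites, which contains all the $b_n$-free sites of
$\Gamma_n$.

Choose any one link at each site of $\widehat\Gamma_n$, and let $P_n$ be their
union. This set is connected, and we claim that it meets $P_{n+1}$. Take a path
in $\widehat\Gamma_{n+1}$ that crosses the shell
$2\ell_nL^{n+1}\le|v|\le3\ell_nL^{n+1}$ and, apart from its endpoints, stays in
it. The sets $\widehat A$ underlying its links join up into a connected set of
good sites of $\Lambda_n$. This set lies in $\Gamma_n$ and has diameter greater
than $b_n$, so it is contained in $\widehat\Gamma_n$. For any site $w$ in it,
both $P_n$ and $P_{n+1}$ contain a link of $w$. These links intersect, which
proves the claim. Thus the union of the $P_n$ over large $n$ is connected and
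unbounded.

Next we compare $V$ with $U_n$ on $B(0,r_n)$. We have
\[ V(x)-U_n(x)=W(s\one_{L^n<t\le r_n}\phi_x)-V_{r_n}(0)+V^{r_n}(x). \]
By Lemmas~\ref{gauss} and~\ref{split} and~(\ref{basic}), this field has variance
at most $C\sigma(r_n)^2$, and its expected supremum norm is at most
$C\sigma(r_n)\log\ell_n$. By~(\ref{conc}), almost surely
\[ \sup_{B(0,r_n)}|V-U_n|\le C\sigma(r_n)\sqrt{\log n}
\qquad\mbox{for all large }n . \]
Also, both $s_n$ and $S(r_n)-S(L^n)$ are at most $C\sigma(r_n)\log\ell_n$.

Now let $\rho$ be as in $(i)$, and denote the finite sum by $\cal E$. At each
site of $\widehat\Gamma_n$ choose the link that minimizes $\rho$.
Proposition~\ref{links} and~(\ref{Rn}) give
\[ \rho(P_n)^2\le C\ell_n^6\,R_n\sum_{|x|\le r_n}\rho(x)^2e^{U_n(x)}
\le C{\cal E}\,\ell_n^6\,
\exp\big\{C_0-2\kappa S(r_n)+C_1\sigma(r_n)\sqrt{\log n}\big\}. \]
Note that $\log\log r_n\sim\log n$. So if $\liminf Q>C_1/\kappa$, the exponent
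is eventually at most $C_0-\kappa S(r_n)$. Since $S(r_n)\ge s(1)\,n$, it follows
that $\sum_n\rho(P_n)<\infty$. The lattice points near the union of the $P_n$
form an infinite connected subgraph of $\Z^d$ on which $\rho$ is summable. This
subgraph contains an infinite self-avoiding path.

We take $C_*$ to be the value of $C_1/\kappa$ that corresponds to
$\gamma_0=1/2$. This covers the case $\sup s\ge1$. If $\sup s<1$, then
$Q(r)\to\infty$ and the required inequality holds automatically.

$(ii)$ On a recurrent network there is a function $f$ of finite Dirichlet energy
that tends to infinity. For instance, take $f=\sum_k(1-f_k)$, where
$0\le f_k\le1$ is finitely supported, equals $1$ on $B(0,k)$ and has energy at
most $4^{-k}$. Suppose such an $f$ exists for the potential
$V(x)-\kappa S(|x|)$, and put $\rho(x)=\max_{y\sim x}|f(y)-f(x)|$. By
Lemma~\ref{split}$(iii)$ and the bound $S(r)\ge s(1)\log r$, for large $|x|$ the
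conductance of every edge at $x$ exceeds $e^{V(x)-2\kappa S(|x|)}$. So $\rho$
satisfies the hypothesis of $(i)$. Then $f$ is bounded along an infinite
self-avoiding path, which is a contradiction.

$(iii)$ Apply $(i)$ to the potential $\beta V$, where $\beta s(1)\ge1$. This has
the same function $Q$, and its constant $\kappa$ does not depend on $\beta$. Let
$\rho$ be the indicator of the set where $V(x)<\kappa S(|x|)$. The sum in $(i)$
is at most $\sum_xe^{-\beta\kappa S(|x|)}$, which is finite for large $\beta$.
The resulting path visits this set only finitely often. \hfill$\Box$

\medskip
\noindent{\sc Proof of Theorem}~\ref{main}: Part $(ii)$ follows from
Theorem~\ref{paths}$(ii)$ by Rayleigh's monotonicity law (Lyons and Peres 2016,
Chapter~2).

$(i)$ First, there are arbitrarily large $r$ with $s(r)S(r)\le4\sigma(r)^2$.
Otherwise, differentiating with respect to $\log r$, we would eventually have
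$(\log\sigma^2)'=s^2/\sigma^2\ge4s/S=4(\log S)'$. Then $\sigma^2$ would exceed a
positive multiple of $S^4$. As $\sigma^2\le SS'$, the derivative $S'$ would
exceed a positive multiple of $S^3$, and $S$ would become infinite at a finite
point. Rounding, we get arbitrarily large integers $r$ with
$s(r)S(r)\le C\sigma(r)^2$.

Fix such an $r$ and write $\sigma=\sigma(r)$. Let $\cA$ be the family of circuits
surrounding the origin in the annulus $3r\le|x|_\infty\le5r$. Such a circuit can
be found in the union of lengthwise crossings of a bounded number of
$2r\times r$ rectangles. By Proposition~\ref{planar} applied to $-V_r$, and by
Lemmas~\ref{rules}$(i)$ and~\ref{split}, with probability at least $1/2$ we have
\[ R_1(\cA,-V_r)\le e^{C\sigma},\qquad
|V^r|+|\nabla V|\le C\sigma\quad\mbox{within distance 3 of the annulus.} \]
This event is independent of $V_r(0)$, which is Gaussian with variance
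$\sigma^2$. So for any constant $C'$, the event occurs together with
$V_r(0)\ge C'\sigma$ with probability bounded below uniformly in $r$.

Suppose both occur, and let $\vartheta$ be a unit flow from the origin to
infinity. Put $\rho(x)=\sum_{y\sim x}|\vartheta(x,y)|$. The flow must cross every
circuit, so $\rho(A)\ge1$ for all $A\in\cA$. Hence
$\sum\rho^2e^{-V_r}\ge e^{-C\sigma}$, the sum being over points near the annulus.
There $V\le V_r-(C'-C)\sigma$. If $C'$ is large, the energy of $\vartheta$ is
therefore at least $e^\sigma$.

With positive probability this happens for infinitely many $r$, and then no unit
flow has finite energy. Resampling the noise on a compact subset of $\Omega$
changes $V$ by a bounded function, so recurrence is a tail event. Its
probability is thus one.

$(iii)$ Assume $c_*\le1$ and write $u=\log r$. For large $r$, the hypothesis
and~(\ref{basic}) give $S^2\le\sigma^2\log u\le sS\log u$. That is,
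\begin{equation}\label{growth}
\frac{d\log S}{du}\ge\frac1{\log u}.
\end{equation}
In particular $S(r)/\log r\to\infty$.

Let $u$ run through the sequence $i^{3/2}$, and put $r^\pm=r\exp(\pm u^{1/4})$.
For large $i$ the windows $(r^-,r^+]$ are disjoint. The scales outside the window
almost surely contribute $o(S(r))$ to $V$ at the lattice points of $B(0,4r)$.
For the scales below $r^-$, a union bound gives at most $C\sigma(r^-)\sqrt u$ for
all large $i$, and by~(\ref{growth})
\[ \sigma(r^-)\le CS(r^-)\le CS(r)\exp(-u^{1/4}/\log u). \]
For the scales above $r^+$, Lemma~\ref{split}$(ii)$ bounds the expected supremum
by $CS(r)\exp(-(1-H)u^{1/4})$, and we apply Markov's inequality and the
Borel--Cantelli lemma.

On the shell $3r\le|x|\le4r$, the scales in the window contribute $F(x)-Z$, where
\[ Z=W(s\one_{r^-<t\le r}\,\phi_0),\qquad
F(x)=W(s\one_{r^-<t\le r}\,\phi_x)+W(s\one_{r<t\le r^+}(\phi_x-\phi_0)). \]
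The field $F$ on the shell is independent of $Z$. By the proof of
Lemma~\ref{split}, $\sup F\le CS(r)$ with probability at least $1/2$. For large
$i$ the standard deviation of $Z$ is at least $\sigma(r)/2$, so
\[ \P\big(Z\ge\tfrac12\sigma(r)\sqrt{\log u}\big)\ge c\,(u\log u)^{-1/2}. \]
These probabilities have a divergent sum over $i$, and different windows are
independent. So almost surely, for infinitely many $i$,
\[ V(x)\le CS(r)-\tfrac12\sigma(r)\sqrt{\log u}
\le\Big(C-\frac1{2c_*}\Big)S(r) \]
at all lattice points of the shell. For small $c_*$ the right side is at most
$-S(r)$. The edges in the shell separate the origin from infinity, and their
total conductance is at most $Cr^de^{-S(r)}$, which tends to zero. Hence the walk
is recurrent. \hfill$\Box$

\section*{References}
\begin{description}\setlength{\itemsep}{0pt}\small

\item Adler, R. and Taylor, J. (2007). {\em Random Fields and Geometry.} Springer.

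\item Armstrong, S., Bou-Rabee, A. and Kuusi, T. (2026). Anomalous scaling limit
of a Brownian particle in a log-correlated potential. arXiv:2610.12335.

\item Biskup, M., Ding, J. and Goswami, S. (2020). Return probability and
recurrence for the random walk driven by two-dimensional Gaussian free field.
{\em Comm. Math. Phys.} {\bf 373}.

\item Chayes, J. T., Chayes, L. and Durrett, R. (1988). Connectivity properties of
Mandelbrot's percolation process. {\em Probab. Theory Related Fields} {\bf 77}.

\item Ding, J., Gwynne, E. and Zhuang, Z. (2024). Percolation of thick points of
the log-correlated Gaussian field in high dimensions. Preprint.

\item Dub\'edat, J. and Falconet, H. (2020). Liouville metric of star-scale
invariant fields: tails and Weyl scaling. {\em Probab. Theory Related Fields}
{\bf 176}.

\item Duffin, R. J. (1962). The extremal length of a network. {\em J. Math. Anal.
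Appl.} {\bf 5}.

\item Duminil-Copin, H., Rivera, A., Rodriguez, P.-F. and Vanneuville, H. (2023).
Existence of an unbounded nodal hypersurface for smooth Gaussian fields in
dimension $d\ge3$. {\em Ann. Probab.} {\bf 51}.

\item Durrett, R. (1986). Multidimensional random walks in random environments
with subclassical limiting behavior. {\em Comm. Math. Phys.} {\bf 104}.

\item Hil\'ario, M., Sidoravicius, V. and Teixeira, A. (2015). Cylinders'
percolation in three dimensions. {\em Probab. Theory Related Fields} {\bf 163}.

\item Kusuoka, S., Takahashi, H. and Tamura, Y. (2015). Recurrence of the Brownian
motion in multidimensional semi-selfsimilar environments and Gaussian
environments. {\em Potential Anal.} {\bf 43}.

\item Liggett, T., Schonmann, R. and Stacey, A. (1997). Domination by product
measures. {\em Ann. Probab.} {\bf 25}.

\item Lyons, R. and Pemantle, R. (1992). Random walk in a random environment and
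first-passage percolation on trees. {\em Ann. Probab.} {\bf 20}.

\item Lyons, R. and Peres, Y. (2016). {\em Probability on Trees and Networks.}
Cambridge University Press.

\item Pemantle, R. and Peres, Y. (1995). Critical random walk in random
environment on trees. {\em Ann. Probab.} {\bf 23}.

\item Sinai, Ya. G. (1982). The limiting behavior of a one-dimensional random walk
in a random medium. {\em Theory Probab. Appl.} {\bf 27}.

\item Solomon, F. (1975). Random walks in a random environment. {\em Ann. Probab.}
{\bf 3}.

\item Tanaka, H. (1993). Recurrence of a diffusion process in a multidimensional
Brownian environment. {\em Proc. Japan Acad. Ser. A} {\bf 69}.

\item Tim\'ar, \'A. (2013). Boundary-connectivity via graph theory. {\em Proc.
Amer. Math. Soc.} {\bf 141}.
\end{description}

\end{document}
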